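\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\step}[2]{\bigskip\noindent{\bf Step #1.} #2\par\medskip}

\begin{document}

\title{A short proof that overgroups of $\pi$-Hall subgroups inherit the
property $\D_\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $\pi$ of primes, a $\D_\pi$-group is a finite group with a single
conjugacy class of maximal $\pi$-subgroups. Manzaeva, Revin and Vdovin showed
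that this property passes to every subgroup containing a $\pi$-Hall subgroup.
We give a shorter proof, covering all sets $\pi$, in which the measuring
argument of Chermak and Delgado replaces the inspection of maximal subgroups of
simple groups.
\end{abstract}

\section{Introduction}

In what follows $\pi$ is a set of primes, and groups are finite, apart from
algebraic groups and modules. We write $\pi(n)$ for the set of prime divisors of
$n$, and $\pi(G)$ for $\pi(|G|)$. A {\it $\pi$-group} is a group $G$ with
$\pi(G)\subseteq\pi$. A {\it $\pi$-Hall subgroup} is a $\pi$-subgroup whose index
has no prime divisor in $\pi$. In the notation of \cite{Hall}, $G\in\D_\pi$ means
that $G$ has a $\pi$-Hall subgroup which contains a conjugate of every
$\pi$-subgroup of $G$.

Problem 17.44(b) of the Kourovka notebook \cite{Kour} asks whether overgroups of
$\pi$-Hall subgroups inherit this property. Our aim is a simpler proof of the
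answer found by Manzaeva, Revin and Vdovin \cite{MRV}.

\begin{thm}[Main theorem]\label{main}
Let $\pi$ be any set of primes, let $G\in\D_\pi$, and let $H$ be a $\pi$-Hall
subgroup of $G$. If $H\le M\le G$, then $M\in\D_\pi$.
\end{thm}

An equivalent form is that $H$ is {\it strongly pronormal}: for $K\le H$ and
$g\in G$, some element of $\langle H,K^g\rangle$ conjugates $K^g$ into $H$.

The original proof occupies three papers. The first \cite{VMR} reduces the
problem to simple groups and settles the alternating groups, the sporadic groups
and the groups of Lie type with characteristic in $\pi$. The second \cite{Man}
treats the case $2\in\pi$. The third \cite{MRV}, preceded by the preprint
\cite{Man15}, treats the rest. It identifies a composition factor of $M$ from the
list of simple groups that have a $\pi$-Hall subgroup but fail $\D_\pi$. It then
excludes this factor by means of Aschbacher's theorem, the Kleidman--Liebeck
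tables, and results of Liebeck, Saxl, Seitz and Malle on maximal subgroups of
exceptional groups.

We need neither that list, nor those descriptions of maximal subgroups, nor any
previously known case of Theorem~\ref{main}. Instead we give a condition on the
abstract group $H$ under which the theorem follows from a short induction
(Lemma~\ref{toral}). An elementary inequality for groups acting on lattices
(Lemma~\ref{lattice}) verifies this condition in the main case, for classical and
exceptional groups together and whether or not $2\in\pi$. The other cases have
short direct proofs.

Like the original, this proof depends on the classification of finite simple
groups, through the extension theorem for $\D_\pi$ \cite{RV} and Revin's
description of the simple $\D_\pi$-groups \cite{Rev}. The reduction in Step~1 is
that of \cite{VMR}. The idea of using the normal Hall subgroups that the
$\pi$-subgroups of $M$ inherit from $H$ is taken from \cite{MRV} and goes back to
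\cite{VR}.

\section{Notation and preliminary results}

For a prime $r$, put $\hat r=r$ if $r$ is odd and $\hat r=4$ if $r=2$. If
$r\nmid q$, then $e(q,r)$ is the multiplicative order of $q$ modulo $\hat r$. We
write $\Z_r$ and $\Q_r$ for the $r$-adic integers and numbers, $\Phi_k$ for the
$k$th cyclotomic polynomial, and $[x]$ for the integral part of $x$. The sign
$\eta=\pm1$ distinguishes linear groups $\GL_n^+(q)$ from unitary groups
$\GL_n^-(q)$, and $p$ is the characteristic of $\F_q$. Whenever a prime $r\in\pi$
has been chosen, we put $\tau=\pi\setminus\{r\}$.

The first four lemmas are known.

\begin{lem}\label{known}
Let $A$ be a normal subgroup of $G$.
\begin{enumerate}[{\rm(a)}]
\item If $H$ is a $\pi$-Hall subgroup of $G$, then $H\cap A$ and $HA/A$ are
$\pi$-Hall subgroups of $A$ and $G/A$. Solvable groups lie in $\D_\pi$.
{\rm(See \cite{Hall}.)}
\item A group with a nilpotent $\pi$-Hall subgroup lies in $\D_\pi$.
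{\rm(See \cite{Wie}.)}
\item $G\in\D_\pi$ if and only if $A\in\D_\pi$ and $G/A\in\D_\pi$.
{\rm(See \cite[Theorem~7.7]{RV}.)}
\end{enumerate}
\end{lem}

\begin{lem}\label{CD}{\rm(\cite{CD}, \cite[Theorem~1.44]{Isaacs})}
Let $\mathcal L$ be the set of subgroups $L$ of a group $Q$ for which
$|L|\,|C_Q(L)|$ is largest. A subgroup generated by members of $\mathcal L$ lies
in $\mathcal L$, and $C_Q(C_Q(L))=L$ for all $L\in\mathcal L$.
\end{lem}

Let $\bG$ be a simply connected simple algebraic group defined over $\F_q$, with
Frobenius endomorphism $F$. Every simple group of Lie type other than the Suzuki
and Ree groups has the form $\bG^F/Z(\bG^F)$. We have $|\bG^F|=f(q)$, where the
order polynomial $f(x)$ is a product of cyclotomic polynomials and a power of
$x$. Let $a(e)$ be the multiplicity of $\Phi_e$ in $f$.

\begin{lem}\label{tori}{\rm(\cite{BM}, \cite{EM})}
Let $r\ne p$ be a prime divisor of $|\bG^F|$ and let $e=e(q,r)$. There is an
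$F$-stable torus $\bS\le\bG$, a Sylow $\Phi_e$-torus, with the following
properties.
\begin{enumerate}[{\rm(a)}]
\item $|\bS^F|=\Phi_e(q)^{a(e)}$, and $F$ acts on the cocharacter group of $\bS$
as $q\phi$, where $\phi$ is an automorphism with $\Phi_e(\phi)=0$.
\item Some Sylow $r$-subgroup $R$ of $\bG^F$ normalizes $\bS$, and $C_R(\bS)$ is
abelian.
\end{enumerate}
\end{lem}

Only the following coarse form of Revin's theorem is needed.

\begin{lem}\label{list}{\rm(\cite[Theorem~3]{Rev}, \cite{VR})}
Let $G\in\D_\pi$ be simple, with $\pi\subsetneq\pi(G)$ and with a non-nilpotent
$\pi$-Hall subgroup $H$. Let $r$ be the least prime in $\pi$. Then we are in one
of the following cases.
\begin{enumerate}[{\rm(A)}]
\item $G$ is of Lie type over $\F_q$, $p\in\pi$, and each prime in
$\pi\setminus\{p\}$ divides $q-1$ but not the order of the Weyl group.
\item $G$ is sporadic and $|H|$ is a product of two distinct primes; or $G=J_4$
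and $|H|=5\cdot11^3$; or $G={}^2G_2(q)$, $r=2$ and $\pi\subseteq\pi(q+1)$.
\item $G=\bG^F/Z(\bG^F)$, $p\notin\pi$, and for $e=e(q,r)$
\begin{equation}\label{arith}
\text{no prime in $\tau$ divides } f(q)/\Phi_e(q)^{a(e)}.
\end{equation}
\item $G={}^2F_4(q)$ with $q>2$, $r=3$, $\pi\subseteq\pi(q^2-1)$, and $H$ has a
normal abelian $\tau$-Hall subgroup.
\item $G=\PSL_n^\eta(q)$ and $2,p\notin\pi$. Here $e(\eta q,r)=r-1$,
$r^2\nmid q^{r-1}-1$, and $e(\eta q,t)=r$ for all $t\in\tau$. If $n=dr+j$ with
$0\le j<r$, then either $d+j<r-1$, or $j=r-1$ and $d<r-1$.
\end{enumerate}
\end{lem}

\noindent{\bf Remark on Lemma~\ref{list}.}
Revin's theorem lists Conditions I--VII, which are reproduced in
\cite{GRV}.\footnote{In the arXiv text of \cite{GRV}, the words ``odd'' and
``even'' are interchanged in V(5) and V(6). The correct form appears in
\cite{MRV} as Condition III(e),(f).} They give our cases as follows. Condition~I
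is excluded by hypothesis, II gives the sporadic groups in (B), and III gives
(A). Condition~IV gives (E), apart from two items for ${}^2D_n(q)$ in which $H$ is
cyclic. Condition~VI concerns Suzuki and Ree groups with $2,p\notin\pi$. By
\cite[Theorem~1 and Lemma~14]{VR}, $H$ then has a normal abelian $\tau$-Hall
subgroup, and is itself abelian unless $G={}^2F_4(q)$ and $3\in\pi$. This leaves
(D).

Conditions V and VII give (C), except for the groups ${}^2G_2(q)$ in (B). Indeed,
they require $e(q,t)=e$ for each $t\in\tau$, so $t$ divides $\Phi_k(q)$ only when
$k=et^i$. Their restrictions on $t$ ensure that no $\Phi_{et^i}$ with $i>0$
divides $f$. For $A_{n-1}(q)$, for example, they give $et>n$, while $\Phi_k\mid f$
only for $k\le n$. For the exceptional types only $t\in\{5,7\}$ with $e\le2$ could
interfere, and the relevant values are explicitly excluded.

\medskip

The next two lemmas do not use the classification. Suppose that a group $X$ has
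a $\pi$-Hall subgroup $H=T\rtimes R$, where $T$ is an abelian $\tau$-group and $R$
is an $r$-group. If $T\le Y\le X$, then $Y\in\D_\tau$ by Lemma~\ref{known}(b), so
$$\nu(Y)=|Y:N_Y(T)|$$
is the number of $\tau$-Hall subgroups of $Y$. In particular,
\begin{equation}\label{frattini}
\nu(Y)=\nu(C)\quad\text{whenever } T\le C\trianglelefteq Y.
\end{equation}
Consider the condition
\begin{equation}\label{star}\tag{$*$}
\text{each $\pi$-subgroup of $X$ has a normal $\tau$-Hall subgroup.}
\end{equation}
It holds if $X$ lies in a $\D_\pi$-group with the same $\pi$-Hall subgroup $H$,
because the $\pi$-subgroups of $X$ then embed in $H$.

\begin{lem}\label{criterion}
In this setting, suppose that \eqref{star} holds and that $r\nmid\nu(C_X(A))$ for
all $A\le T$. Then $X\in\D_\pi$.
\end{lem}

\begin{proof}
A $\pi$-subgroup of $X$ has the form $A\rtimes Q$, with $A$ a $\tau$-group and $Q$
an $r$-group. Since $X\in\D_\tau$, we may assume that $A\le T$. By
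\eqref{frattini}, $r\nmid\nu(N_X(A))$. So after conjugating in $N_X(A)$ we have
$Q\le N_X(T)$. Now an element of $N_X(T)$ conjugates $Q$ into $R$, and hence $AQ$
into $TR$.
\end{proof}

Call a $\pi$-group $H$ {\it toral} if, for some $r\in\pi$, it has the form
$T\rtimes R$ above and $C_R(T)$ contains an abelian subgroup $R_0$ such that
\begin{equation}\label{measure}
|L|\,|C_R(L)|\le|R_0|^2\quad\text{for all } L\le R.
\end{equation}

\begin{lem}\label{toral}
If $X$ has a toral $\pi$-Hall subgroup and \eqref{star} holds, then $X\in\D_\pi$.
In particular, Theorem~\ref{main} is true when $H$ is toral.
\end{lem}

\begin{proof}
For $A\le T$ we have $TR_0\le C_X(A)$. By Lemma~\ref{criterion} it is therefore
enough to show that $r\nmid\nu(Y)$ whenever $TR_0\le Y\le X$. We use induction on
$|Y|$.

Let $Q$ be a Sylow $r$-subgroup of $Y$ containing $R_0$. If $Q=R_0$, then $Q$
normalizes $T$ and we are done. Otherwise the normal closure $J$ of $R_0$ in the
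nilpotent group $Q$ is a proper subgroup. Since $Q$ embeds in $R$, we have
$|L|\,|C_Q(L)|\le|R_0|^2$ for all $L\le Q$. As $R_0$ is abelian, it follows that
$C_Q(R_0)=R_0$ and that the $Q$-conjugates of $R_0$ attain this bound. Put
$Z=C_Q(J)$. Then $Z\le R_0$ and $Z\trianglelefteq Q$, and Lemma~\ref{CD} gives
$C_Q(Z)=J\ne Q$.

Thus $C=C_Y(Z)$ is a proper subgroup of $Y$ which contains $TR_0$ and is
normalized by $Q$. By \eqref{frattini} and induction, $\nu(CQ)=\nu(C)$ is prime to
$r$. So a conjugate of $Q$ in $CQ$ normalizes $T$, and $r\nmid\nu(Y)$.
\end{proof}

To verify \eqref{measure} we use a quantitative form of Minkowski's lemma that a
finite group of automorphisms of a lattice acts faithfully modulo $\hat r$. The
division into two cases in the proof is Roquette's standard device for
representations of nilpotent groups \cite{Roq}.

\begin{lem}\label{lattice}
Let $\Lambda$ be a free $\Z_r$-module of finite rank, let $E$ be a finite
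$r$-subgroup of $\GL(\Lambda)$, and let $U=\Lambda/\hat r\Lambda$. Then
$|E|\,|C_U(E)|\le|U|$.
\end{lem}

\begin{proof}
We use induction on the rank and assume that $E\ne1$. Put $V=\Lambda\otimes\Q_r$.
Suppose that $V=V_1\oplus V_2$, where both summands are nonzero and invariant
under a subgroup $E_0\le E$. Let $E_i$ be the group that $E_0$ induces on $V_i$, so
that $E_0\le E_1\times E_2$, and put $\Lambda_i=\Lambda\cap V_i$. The free modules
$\Lambda_1$ and $\Lambda/\Lambda_1$ are faithful for $E_1$ and $E_2$ respectively.
Their reductions modulo $\hat r$ are an $E_0$-submodule of $U$ and the
corresponding quotient. By induction,
\begin{equation}\label{split}
|E_1|\,|E_2|\,|C_U(E_0)|\le|U|.
\end{equation}
Taking $E_0=E$ settles the case of reducible $V$.

Let $V$ be irreducible. Then $Z(E)$ is cyclic, and a central element $z$ of order
$r$ satisfies $1+z+\dots+z^{r-1}=0$. Hence the fixed points of $z$ on $V/\Lambda$
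are killed by $r$. We identify $U$ with
$\hat r^{-1}\Lambda/\Lambda\le V/\Lambda$ and put $C=C_U(E)$.

\smallskip
{\it Case 1: $E$ has no noncyclic normal subgroup of order $r^2$.}
Then $E$ is cyclic, or is a dihedral, semidihedral or generalized quaternion
$2$-group \cite[Theorem~5.4.10]{Gor}. So $z$ lies in a cyclic subgroup
$\langle g\rangle$ of order $r^k$ such that either $E=\langle g\rangle$, or
$|E:\langle g\rangle|=r=2$ and $k\ge2$. The characteristic polynomial of $g$ is
$\Phi_{r^k}^{\,j}$ for some $j\ge1$. Therefore $g$ has $\det(1-g)=r^j$ fixed points
on $V/\Lambda$, and
$$|C|\le r^j,\qquad |U|=\hat r^{\,j(r-1)r^{k-1}}\ge r^{j2^k}.$$
The assertion follows because $j2^k\ge j+k$, with strict inequality for $k\ge2$.

\smallskip
{\it Case 2: $E$ has a noncyclic normal subgroup $N$ of order $r^2$.}
Then $z\in N$, and $E_0=C_E(N)$ has index $r$ in $E$. The space $V$ is the direct
sum of the fixed spaces of the $r$ subgroups of order $r$ in $N$ other than
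$\langle z\rangle$. These spaces are $E_0$-invariant, and an element
$g\in E\setminus E_0$ permutes them cyclically. Let $V_1$ be one of them and $V_2$
the sum of the others. If $E_0\ne E_1\times E_2$, then $|E|\le|E_1|\,|E_2|$ and
\eqref{split} finishes the proof.

Suppose that $E_0=E_1\times E_2$. Let $C_i\ne0$ be the group of fixed points of
$E_i$ on $V_i/\Lambda_i\le V/\Lambda$. It is fixed by $z$ and so killed by $r$.
Hence $|E_i|\,|C_i|\le\hat r^{\dim V_i}$ by induction. If $v_1+v_2+\Lambda\in C$
with $v_i\in V_i$, then
$$(h-1)v_i=(h-1)(v_1+v_2)\in\Lambda_i\quad\text{for all } h\in E_i.$$
Thus $C\le C_1+C_2$. We cannot have $C=C_1\oplus C_2$, for then
$C_1=gC_1\le V_2/\Lambda_2$, which gives $C_1\le C_2$. So $r|C|\le|C_1|\,|C_2|$, and
\[
|E|\,|C|=r\,|E_1|\,|E_2|\,|C|\le|E_1|\,|C_1|\,|E_2|\,|C_2|\le|U|.\qedhere
\]
\end{proof}

The next lemma is related to the known uniqueness theorems for the abelian normal
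subgroup $C_R(\bS)$ of $R$; see \cite[Theorem~4.10.2]{GLS}. Those have exceptions
for small primes, whereas \eqref{measure} has none.

\begin{lem}\label{lie}
Suppose that $r\in\pi\subseteq\pi(\bG^F)\setminus\{p\}$ and that \eqref{arith} holds
for $e=e(q,r)$. Then $\bG^F$ has a toral $\pi$-Hall subgroup.
\end{lem}

\begin{proof}
Take $\bS$, $\phi$ and $R$ from Lemma~\ref{tori}. Let $T$ be the $\tau$-part of
$\bS^F$ and put $R_0=C_R(\bS)$. By \eqref{arith}, $T\rtimes R$ is a $\pi$-Hall
subgroup of $\bG^F$. The group $R_0$ is abelian and centralizes $T$, so it remains
to prove \eqref{measure}.

The group $\overline R=R/R_0$ acts faithfully on the cocharacter group $\Gamma$ of
$\bS$ and commutes with $\phi$. Let $\zeta\in\Z_r$ be the root of unity with
$q\zeta\equiv1\pmod{\hat r}$. It has order $e$. Put
$$\Lambda=\ker(\phi-\zeta)\le\Gamma\otimes\Z_r.$$
If $w\in\overline R$ acts trivially on $\Lambda$, then $\zeta$ is not an eigenvalue
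of $\phi$ on $(w-1)\Gamma$. But the characteristic polynomial of $\phi$ on
$(w-1)\Gamma$ is a power of $\Phi_e$, since $\Phi_e$ is irreducible over $\Q$. So
$w=1$, and $\overline R$ is faithful on $\Lambda$.

As $\Lambda$ is a direct summand of the $\Z_r$-module $\Gamma\otimes\Z_r$, the group
$U=\Lambda/\hat r\Lambda$ embeds in
$\Gamma/\hat r\Gamma\cong\{s\in\bS\mid s^{\hat r}=1\}$, compatibly with $F$ and $R$.
On $U$ the map $F$ acts as $q\zeta=1$. So $U$ is an $r$-subgroup of $\bS^F$
normalized by the Sylow subgroup $R$, whence $U\le R_0$. Lemma~\ref{lattice} now
gives
$$|E|\le|U:C_U(E)|\le|R_0:C_{R_0}(E)|\quad\text{for all } E\le\overline R.$$
Let $L\le R$ and $K=C_R(L)$. Taking $E=\overline L$ and $E=\overline K$, we obtain
$$|\overline L|\,|K\cap R_0|\le|R_0|,\qquad|\overline K|\,|L\cap R_0|\le|R_0|.$$
The product of these two inequalities is \eqref{measure}.
\end{proof}

\section{Proof of the main theorem}

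Take a counterexample $H\le M\le G$ with $|G|$ as small as possible. We may assume
that $\pi\subseteq\pi(G)$. Since $M\notin\D_\pi$, we have $M\ne G$, and $H$ is not
nilpotent by Lemma~\ref{known}(b). Let $r$ be the least prime in $\pi$.

\step{1}{$G$ is simple, so one of the cases (A)--(E) of Lemma~\ref{list} holds.}

Let $A$ be a nontrivial proper normal subgroup of $G$. By Lemma~\ref{known}(a),(c),
the groups $A$ and $G/A$ lie in $\D_\pi$, and $M\cap A$ and $MA/A$ contain
$\pi$-Hall subgroups of them. By minimality $M\cap A$ and $MA/A$ lie in $\D_\pi$.
Then $M\in\D_\pi$ by Lemma~\ref{known}(c), a contradiction.

In cases (C) and (E), where minimality will not be used again, we replace $G$ by
its central extension $\bG^F$, $M$ by its preimage, and $H$ by a $\pi$-Hall
subgroup of its preimage. By Lemma~\ref{known}(c), this is still a counterexample.

\step{2}{Case (A) does not occur.}

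Let $B$ be a Borel subgroup of $G$ and $W$ the Weyl group. By the Bruhat
decomposition, $|G:B|$ is a sum of $|W|$ powers of $q$, exactly one of which is
$1$. So it is congruent to $1$ modulo $p$ and to $|W|$ modulo $q-1$, and it has no
prime divisor in $\pi$. As $B$ is solvable, we may choose it to contain $H$. The
proper subgroup $M$ contains the Sylow $p$-subgroup of $B$, so by Tits's lemma
\cite[Theorem~2.6.7]{GLS} it lies in a proper parabolic subgroup $P\ge B$.

Let $K$ be a $\pi$-subgroup of $P$. Since $G\in\D_\pi$, we have $K\le P\cap B^g$
for some $g\in G$. The group $(P\cap B^g)O_p(P)$ is a Borel subgroup of $G$
\cite[\S2.8]{Car}. It lies in $P$, and so is conjugate to $B$ in $P$. Thus $K$ is
conjugate in $P$ to a subgroup of the solvable group $B$, and hence to a subgroup
of $H$. So $P\in\D_\pi$. As $|P|<|G|$, minimality gives $M\in\D_\pi$, a
contradiction.

\step{3}{Case (B) does not occur.}

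Here $H=T\rtimes R$, where $T$ is a nilpotent $\tau$-group, $R$ is an $r$-group,
and
\begin{equation}\label{TI}
N_G(A)\le N_G(T)\quad\text{whenever } 1\ne A\le T.
\end{equation}
For the sporadic groups, $T$ is normal because its index in $H$ is the least prime
$r$. Property \eqref{TI} is clear when $|T|$ is prime, and it holds in $J_4$ because
distinct Sylow $11$-subgroups of $J_4$ intersect trivially (see \cite{Jan} and
\cite[\S7.6]{GLS}). The group ${}^2G_2(q)$ has a cyclic Hall subgroup of order
$(q+1)/4$, all of whose nontrivial subgroups have the same normalizer, of order
$6(q+1)$ (see \cite{Ward}, \cite{LN}). This normalizer contains a Sylow
$2$-subgroup of $G$, which gives both assertions.

A $\pi$-subgroup of $M$ embeds in $H$, so it has the form $A\rtimes Q$ with $A$ a
$\tau$-group and $Q$ an $r$-group. If $A=1$, it is conjugate in $M$ into $R$.
Otherwise we may assume that $A\le T$, by Lemma~\ref{known}(b). Then
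$Q\le N_M(T)$ by \eqref{TI}, and an element of $N_M(T)$ conjugates $AQ$ into $TR$.
So $M\in\D_\pi$, a contradiction.

\step{4}{Cases (C) and (D) do not occur.}

The $\pi$-Hall subgroups of $G$ are conjugate, so by Lemma~\ref{toral} it suffices
to show that one of them is toral. In case (C) this is Lemma~\ref{lie}.

In case (D), write $H=T\rtimes R$ with $R$ a $3$-group. In ${}^2F_4(q)$ every
element of order $3$ has centralizer $\SU_3(q)$, and for $t\ge5$ the Sylow
$t$-subgroups are abelian of rank at most $2$ \cite[\S\S4.7, 4.10]{GLS}. Since
$3\mid q+1$, the Sylow $3$-subgroups of $\SU_3(q)$ are nonabelian, so $R'\ne1$.
The $3$-subgroups of $\GL_2(t)$ are abelian, so $R'$ centralizes each Sylow
subgroup of $T$. Hence $H$ centralizes an element of order $3$ in $R'\cap Z(R)$,
and $H\le\SU_3(q)$. The index
$$|G:\SU_3(q)|=q^9(q^6+1)(q^2+1)(q-1)$$
therefore has no prime divisor in $\pi$, so $\pi\subseteq\pi(q+1)$. Now
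Lemma~\ref{lie} applies to $\SU_3(q)$, with $f=x^3\Phi_1\Phi_2^2\Phi_6$ and $e=2$.
It gives a toral $\pi$-Hall subgroup of $\SU_3(q)$, and hence of $G$.

\step{5}{Case (E) does not occur.}

Now $G=\SL_n^\eta(q)$, and the conditions on $d$ and $j$ give $n<r(r-1)$. Let $h$
be the $\tau$-part of $q^r-\eta$. For $k\le n$, the order formula shows that
\begin{equation}\label{order}
\text{the $\pi$-part of $|\GL_k^\eta(q)|$ is } r^{[k/(r-1)]}h^{[k/r]}.
\end{equation}
Decompose the natural module, orthogonally if $\eta=-1$, as
$$V=V_0\oplus V_1\oplus\dots\oplus V_d,\qquad
\dim V_0=j,\quad\dim V_i=r\ \ (i\ge1).$$
For $i\ge1$, choose a subgroup $T_i\rtimes R_i$ with $|T_i|=h$ and $|R_i|=r$ in the
normalizer of a cyclic torus of order $q^r-\eta$ of $\GL^\eta(V_i)$. Let $R_0$ be a
Sylow $r$-subgroup of $\GL^\eta(V_0)$. It has order $r$ if $j=r-1$ and is trivial
otherwise. The groups $T=T_1\times\dots\times T_d$ and
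$R=R_0\times\dots\times R_d$ are abelian. No prime in $\pi$ divides $q-\eta$, so
$TR\le G$. By \eqref{order}, $TR$ is a $\pi$-Hall subgroup, and we may assume that
$H=TR$. We claim that
\begin{equation}\label{claim}
\text{$C_T(Q)$ is a $\tau$-Hall subgroup of $C_G(Q)$ whenever $R_0\le Q\le R$.}
\end{equation}

The set of eigenvalues of any element of $\GL_n^\eta(q)$ is closed under
$\lambda\mapsto\lambda^{\eta q}$. Thus an element of order $r$ has all $r-1$
primitive $r$th roots of unity as eigenvalues. Also, no element has an eigenvalue
of order divisible by $rt$ with $t\in\tau$, for it would then have at least
$r(r-1)>n$ eigenvalues. The latter fact shows that each $\tau$-element of $C_G(Q)$
acts trivially on $[V,y]$ for all $y\in Q$. So every $\tau$-subgroup of $C_G(Q)$
acts faithfully on $C_V(Q)$ and embeds in $\GL_k^\eta(q)$, where $k=\dim C_V(Q)$.

Let $Q$ act nontrivially on exactly $s$ of the spaces $V_1,\dots,V_d$. In each of
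these its fixed space has dimension at most $1$. Hence $k\le(d-s)r+s+j$, and the
term $j$ may be dropped if $j=r-1$, since then $C_{V_0}(R_0)=0$. In either case
the conditions in (E) give $[k/r]\le d-s$. By \eqref{order}, the order of every
$\tau$-subgroup of $C_G(Q)$ divides $h^{d-s}$. As $C_T(Q)$ contains $d-s$ of the
factors $T_i$, this proves \eqref{claim}.

Finally, let $A\le T$ and $C=C_M(A)$, and let $Q$ be a Sylow $r$-subgroup of $C$
containing $R_0$. Both $Q$ and $R$ are abelian, so they lie in $C_M(R_0)$. Hence
$R_0\le Q^g\le R$ for some $g\in C_M(R_0)$. By \eqref{claim} and
Lemma~\ref{known}(b), there is $c\in C_M(Q^g)$ with $A^{gc}\le T$. The abelian
group $T^{(gc)^{-1}}$ contains $A$, so it is a $\tau$-Hall subgroup of $C$, and it
is normalized by $Q$. Thus $r\nmid\nu(C)$. Lemma~\ref{criterion} gives
$M\in\D_\pi$, a contradiction.

\medskip
This excludes every case of Lemma~\ref{list} and proves Theorem~\ref{main}.\qed

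\end{document}
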